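\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{question}[subsection]{Question}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\FF}{\mathbf F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZZ}{\mathcal Z}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\pr}{\mathrm{pr}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\AAut}{\mathbf{Aut}}
\DeclareMathOperator{\Bir}{Bir}
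\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}

\def\ge{\geqslant}
\def\le{\leqslant}

\title[Automorphisms and Hodge cohomology]{Automorphisms and Hodge cohomology in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the automorphism group of a smooth projective variety over a field of positive characteristic acts on its Hodge and de Rham cohomology through a finite group. We also show that every finitely generated group of birational automorphisms of a smooth proper variety acts on the cohomology of the structure sheaf through a finite group. Quasi-unipotence of the latter action was previously known in dimension at most~$3$. The proofs rest on a height bound for the classes of algebraic cycles and do not use resolution of singularities.
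\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of what is known about automorphism groups of algebraic varieties comes from their action on cohomology. For a smooth proper variety $X$ over a field $\Bbbk$, the most accessible representations are the Hodge cohomology and the de Rham cohomology
$$
H_{\Hdg}(X)=\bigoplus_{i,j}H^j(X,\Omega^i_X),\qquad
H_{\dR}(X)=\bigoplus_m \mathbb{H}^m(X,\Omega_X^\bullet).
$$
Over the complex numbers these spaces contain the image of the integral cohomology. Hence the eigenvalues of an automorphism are algebraic integers, and they cannot vary in a connected family. This arithmetic structure underlies several classical results, for instance the theorem of I.\,Nakamura, K.\,Ueno, and P.\,Deligne on the finiteness of pluricanonical representations, see~\cite[Theorem~14.10]{Ueno}.

If $\Bbbk$ has characteristic $p>0$, there is no evident structure of this kind. When the crystalline cohomology of $X$ is torsion free and the Hodge spectral sequence degenerates, one can use the results of N.\,Katz and W.\,Messing~\cite{KatzMessing} to see that the eigenvalues on $H_{\Hdg}(X)$ are algebraic over $\FF_p$. A more precise statement for supersingular $K3$ surfaces is due to N.\,Nygaard~\cite{Nygaard}. In general, however, both assumptions fail already for surfaces, see~\cite[\S\,II.7]{Illusie}. A part of the Hodge cohomology is then invisible to crystalline cohomology with rational coefficients. This raises the following question.

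\begin{question}\label{question:main}
Let $X$ be a smooth proper variety over a field of characteristic~$p>0$. Are the eigenvalues of automorphisms on $H^j(X,\Omega^i_X)$, and those of birational automorphisms on $H^j(X,\OO_X)$, always roots of unity?
\end{question}

The action of the birational automorphism group $\Bir(X)$ on $H^j(X,\OO_X)$ is provided by the work of A.\,Chatzistamatiou and K.\,R\"ulling~\cite{CR}. An operator whose eigenvalues are roots of unity is called quasi-unipotent; in characteristic $p$ this just means that it has finite order. The closest result to Question~\ref{question:main} that we know of was obtained by A.\,Merici, K.\,R\"ulling, and S.\,Saito.

\begin{theorem}[{\cite{MRS}}]\label{theorem:MRS}
Let $X$ be a smooth proper variety of dimension at most~$3$ over a field of positive characteristic. Then every element of $\Bir(X)$ acts quasi-unipotently on the spaces $H^j(X,\OO_X)$.
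\end{theorem}

They deduce it from a construction of birationally invariant lattices in the cohomology of the structure sheaf over non-archimedean fields. That construction relies on tame cohomology and on rigid analytic geometry.

\medskip
In this paper we answer Question~\ref{question:main} affirmatively in all dimensions. For automorphisms of projective varieties more is true: the whole group has finite image.

\begin{theorem}\label{theorem:Aut}
Let $X$ be a smooth projective variety over an arbitrary field of characteristic $p>0$. Then the images of $\Aut(X)$ in $\GL\big(H_{\Hdg}(X)\big)$ and in $\GL\big(H_{\dR}(X)\big)$ are finite.
\end{theorem}

Recall that the group of components of $\Aut(X)$ need not be finitely generated in characteristic $p$, see~\cite{Lesieutre} and~\cite{Oguiso}. Thus Theorem~\ref{theorem:Aut} does not follow formally from the corresponding statement for single automorphisms.

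Our second result removes the restriction on the dimension in Theorem~\ref{theorem:MRS}.

\begin{theorem}\label{theorem:Bir}
Let $X$ be a smooth proper variety over a field $\Bbbk$ of characteristic~$p>0$. Then every finitely generated subgroup of $\Bir(X)$ acts on $\bigoplus_j H^j(X,\OO_X)$ through a finite group. If $\Bbbk$ is finitely generated over $\FF_p$, the same holds for the whole group $\Bir(X)$.
\end{theorem}

We derive this from a finiteness theorem for algebraic cycles of arbitrary codimension.

\begin{theorem}\label{theorem:cycles}
Let $K$ be a finitely generated field of characteristic $p>0$, let $X$ be a smooth proper variety over $K$, and let $m$ be a positive integer. Consider all cycles on the varieties $X_L$, where $L\subset\bar K$ runs over the extensions of $K$ of degree at most $m$. Then their classes form a finite subset of $H_{\Hdg}(X_{\bar K})$.
\end{theorem}

\begin{corollary}\label{corollary:eigenvalues}
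Let $X$ be a smooth proper variety of dimension $n$ over a field of characteristic $p>0$, and let $z$ be an $n$-dimensional cycle on $X\times X$. Then all eigenvalues of $z$ on $H_{\Hdg}(X)$ are algebraic over $\FF_p$.
\end{corollary}

The local counterpart of these statements holds in every characteristic. By a lattice in a finite-dimensional vector space over the fraction field of a discrete valuation ring $R$ we mean a finitely generated $R$-submodule that spans the space.

\begin{theorem}\label{theorem:lattice}
Let $R$ be an excellent discrete valuation ring with fraction field~$K$. To every smooth proper variety $X$ over $K$ one can attach a bigraded lattice $M_R(X)\subset H_{\Hdg}(X)$ with the following properties.
\begin{itemize}
\item[(i)] For every cycle $z$ on $X\times Y$ one has $z_*M_R(X)\subset M_R(Y)$.
\item[(ii)] The lattices $M_R(X)\cap H^j(X,\OO_X)$ are birational invariants of $X$.
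\item[(iii)] If $X$ is the generic fiber of a smooth proper $R$-scheme $\XX$, then $M_R(X)$ is the image of $\bigoplus_{i,j}H^j(\XX,\Omega^i_{\XX/R})$.
\end{itemize}
\end{theorem}

Finally, we record consequences for deformations and for crystalline torsion.

\begin{corollary}\label{corollary:applications}
Let $X$ be a smooth projective variety over a perfect field of characteristic $p>0$.
\begin{itemize}
\item[(i)] If the canonical bundle of $X$ is trivial, then $\Aut(X)$ acts through a finite group on the space $H^1(X,T_X)$ of first order deformations of $X$.
\item[(ii)] Every finitely generated subgroup of $\Aut(X)$ acts through a finite group on each $H^i_{\cris}(X/W_m)$ and on the torsion submodule of each $H^i_{\cris}(X/W)$.
\end{itemize}
\end{corollary}

\medskip
The paper is organized as follows. Section~\ref{section:preliminaries} contains the facts about duality, cycle classes, and heights that we need. In Section~\ref{section:integration} we integrate Hodge classes over normal schemes. In Section~\ref{section:lattices} we apply this to models over discrete valuation rings and obtain Theorem~\ref{theorem:lattice}. Section~\ref{section:global} treats finitely generated fields and contains the proofs of Theorems~\ref{theorem:Bir} and~\ref{theorem:cycles} and of Corollary~\ref{corollary:eigenvalues}. Theorem~\ref{theorem:Aut} and Corollary~\ref{corollary:applications} are proved in Section~\ref{section:Aut}. Section~\ref{section:conclusion} describes the limits of our results.

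The idea of controlling eigenvalues by invariant lattices at the valuations of the base field appears in~\cite{MRS}. The map from top degree forms to the dualizing sheaf that we use is classical, see~\cite{ElZein} and~\cite{KunzWaldi}. Our main observation is that this map makes the integral of any Hodge class over any model, however singular, an element of the valuation ring. By Serre duality, a single model then bounds the cohomology classes coming from all the others. We never have to compare the cohomology of two models, which is why no resolution of singularities is required.

\medskip
A variety is a geometrically integral separated scheme of finite type over a field. For a field $K$, we write $\bar K$ for an algebraic closure and $K^s\subset\bar K$ for the separable closure. Base change to a field $L$ is indicated by the subscript $L$. All cycles have integer coefficients. The symbol $\pm$ stands for a sign that depends only on the degrees and dimensions involved; these signs play no role.

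\section{Preliminaries}\label{section:preliminaries}

This section fixes the notation and states the known results on which the proofs depend.

\medskip
\textbf{Cohomology.}
For a proper scheme $Y$ over a noetherian ring $A$, put
$$
H^{i,j}(Y/A)=H^j(Y,\Omega^i_{Y/A}),\qquad H^m_{\dR}(Y/A)=\mathbb{H}^m(Y,\Omega^\bullet_{Y/A}),
$$
where $\Omega^i_{Y/A}$ is the $i$-th exterior power of the sheaf of K\"ahler differentials. We do not assume that $Y$ is smooth. The direct sums of these modules are denoted by $H_{\Hdg}(Y/A)$ and $H_{\dR}(Y/A)$. The notation $H(Y/A)$ stands for either of the two, and we omit $A$ when it is the base field. Both are graded $A$-algebras, finitely generated as $A$-modules. They are contravariant in $Y$ and commute with flat extensions of~$A$.

\begin{theorem}[{Serre and Poincar\'e duality, see \cite{RD}, \cite[de Rham Cohomology]{Stacks}}]\label{theorem:duality}
Let $X$ be a smooth proper variety of dimension $n$ over a field $K$. Then the natural map $H^{n,n}(X)\to H^{2n}_{\dR}(X)$ is an isomorphism. Extend the trace $H^{n,n}(X)\to K$ to a functional $\int_X$ on $H(X)$ that vanishes on the other graded pieces. Then the pairing
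$$
(a,b)\mapsto\int_X a\cup b
$$
on $H(X)$ is perfect. It is compatible with extensions of $K$.
\end{theorem}

\medskip
\textbf{Dualizing sheaves.}
Let $A$ be a field or a discrete valuation ring. Let $f\colon Y\to\Spec A$ be a proper flat morphism, where $Y$ is integral and the generic fiber has dimension $d$. Then $f^!A$ is a dualizing complex on $Y$, and its lowest non-zero cohomology sheaf is
$$
\omega_{Y/A}=\mathcal H^{-d}(f^!A).
$$
We use the following properties; see \cite[Chapters III and VII]{RD}, \cite[Chapters 2 and 3]{Conrad}, and \cite[Duality for Schemes]{Stacks}.

\begin{itemize}
\item[(D1)] The sheaf $\omega_{Y/A}$ is coherent, torsion free, and satisfies Serre's condition~$S_2$. The trace of $f$ induces an $A$-linear map $H^d(Y,\omega_{Y/A})\to A$.

\item[(D2)] On the open set where $f$ is smooth there is a canonical isomorphism $\Omega^d_{Y/A}\cong\omega_{Y/A}$. If $Y$ is a smooth variety over a field, it identifies the map in (D1) with $\int_Y$. This isomorphism, the sheaf $\omega_{Y/A}$, and the trace are compatible with passing to the generic fiber.

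\item[(D3)] Suppose that an open subset $V\subset Y$ is cut out in a smooth $A$-scheme $P$ by a regular sequence $t_1,\ldots,t_c$ generating an ideal $I$. Then
$$
\omega_{Y/A}|_V\cong\Omega^{d+c}_{P/A}|_V\otimes\det(I/I^2)^\vee .
$$
On the smooth locus of $V$ the isomorphism of (D2) is given by
\begin{equation}\label{eq:lci}
\alpha\mapsto\pm(dt_1\wedge\ldots\wedge dt_c\wedge\tilde\alpha)\otimes(t_1\wedge\ldots\wedge t_c)^\vee,
\end{equation}
where $\tilde\alpha$ is a local lift of $\alpha$ to $P$.
\end{itemize}

\medskip
\textbf{Cycles and correspondences.}
We need the action of algebraic cycles on Hodge cohomology.

\begin{theorem}[{\cite[\S3.1, \S3.2]{CR}}]\label{theorem:CR}
Let $X$ and $Y$ be smooth proper varieties over an algebraically closed field.
\begin{itemize}
\item[(i)] An integral closed subscheme $Z\subset X$ of codimension $r$ has a unique class in $H^r_Z(X,\Omega^r_X)$ whose restriction to the complement of the singular locus of $Z$ is the Gysin image of $1$. Its image in $H^{r,r}(X)$ is denoted by $\cl(Z)$, and $\cl$ is extended to cycles by linearity.

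\item[(ii)] A cycle $z$ on $X\times Y$ induces a linear map $z_*\colon H_{\Hdg}(X)\to H_{\Hdg}(Y)$ that depends only on the rational equivalence class of $z$. If $z$ has pure dimension, then $z_*$ is bihomogeneous, and for bihomogeneous $a$ and $b$ one has
\begin{equation}\label{eq:correspondence}
\int_Y z_*(a)\cup b=\pm\int_{X\times Y}\pr_X^*a\cup\pr_Y^*b\cup\cl(z).
\end{equation}
This assignment respects composition of correspondences, and the diagonal acts as the identity.

\item[(iii)] Suppose that $\dim X=\dim Y=n$. An integral subscheme of $X\times Y$ of dimension $n$ that dominates neither factor induces the zero map from $H^j(X,\OO_X)$ to $H^j(Y,\OO_Y)$.
\end{itemize}
\end{theorem}

The uniqueness in (i) holds because $H^s_T(X,\Omega^r_X)=0$ for $s\le r$ whenever $T$ is closed of codimension greater than $r$. It also shows that $\cl$ commutes with extensions of algebraically closed fields. Over an arbitrary field $K$ we define $\cl(z)$ and $z_*$ by passing to $\bar K$. We will see in Lemma~\ref{lemma:cycle-class} that they are defined over~$K$.

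\begin{remark}\label{remark:Bir-action}
For a birational map $\phi$ of smooth proper varieties, let $\Gamma_\phi$ be the closure of its graph. The composition $\Gamma_\psi\circ\Gamma_\phi$ is rationally equivalent to the sum of $\Gamma_{\psi\circ\phi}$ and a cycle whose components dominate neither factor. Hence the maps $(\Gamma_\phi)_*$ on the spaces $H^j(X,\OO_X)$ are isomorphisms compatible with composition. This is the action of $\Bir(X)$ meant in Theorem~\ref{theorem:Bir}.
\end{remark}

\medskip
\textbf{Heights.}
Let $K$ be a finitely generated field of characteristic $p>0$. Fix a normal integral projective $\FF_p$-scheme $B$ with function field $K$. For a prime divisor $v$ on $B$, let $R_v\subset K$ be its local ring, and let $\pi_v$ be a uniformizer of $R_v$.

\begin{definition}\label{definition:bounded}
A subset $S\subset\bar K$ is \emph{bounded} if there is an effective Weil divisor $D=\sum n_v v$ on $B$ such that $\pi_v^{n_v}x$ is integral over $R_v$ for every $x\in S$ and every $v$.
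\end{definition}

The next lemma is a version of Northcott's theorem.

\begin{lemma}\label{lemma:Northcott}
A bounded subset $S\subset\bar K$ contains only finitely many elements of any given degree over $K$.
\end{lemma}

\begin{proof}
Let $T^m+c_1T^{m-1}+\ldots+c_m$ be the minimal polynomial of $x\in S$ over $K$. The minimal polynomial of $\pi_v^{n_v}x$ has coefficients $\pi_v^{sn_v}c_s$. They lie in $R_v$, since $\pi_v^{n_v}x$ is integral over the integrally closed ring $R_v$. Therefore
$$
c_s\in H^0\big(B,\OO_B(sD)\big).
$$
This is a finite-dimensional vector space over $\FF_p$. So there are finitely many possibilities for the polynomial, and hence for $x$.
\end{proof}

\section{Integration over normal schemes}\label{section:integration}

Here we define the integral of a Hodge class over a normal scheme and use it to express cycle classes. The following lemma is a form of the classical construction of the fundamental class, cf.~\cite{ElZein} and~\cite{KunzWaldi}. We include the proof because it is essential for us that nothing is assumed about the special fiber.

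\begin{lemma}\label{lemma:fundamental-class}
Let $A$ be a field or a discrete valuation ring. Let $Y$ be a normal integral scheme, proper and flat over $A$. Suppose that the generic fiber of $Y$ is geometrically reduced of dimension $d$. Then the isomorphism in \textup{(D2)} extends uniquely to a homomorphism
$$
c_Y\colon\Omega^d_{Y/A}\longrightarrow\omega_{Y/A}.
$$
\end{lemma}

\begin{proof}
The smooth locus of $Y$ over $A$ is non-empty, and hence dense. Uniqueness follows because $\omega_{Y/A}$ is torsion free. Since $\omega_{Y/A}$ also satisfies $S_2$, it suffices to extend the homomorphism to a neighborhood of each point $y\in Y$ of codimension~$1$.

Embed an affine neighborhood of $y$ into an affine space $P$ over $A$. The scheme $P$ is regular, and so is the local ring $\OO_{Y,y}$, because $Y$ is normal. Hence near $y$ the ideal of $Y$ is generated by a regular sequence $t_1,\ldots,t_c$. Two lifts of a $d$-form from $Y$ to $P$ differ by a sum of forms of the types $t_s\beta$ and $dt_s\wedge\gamma$. Both types contribute zero to the right hand side of~\eqref{eq:lci}. Thus~\eqref{eq:lci} defines a homomorphism $\Omega^d_{Y/A}\to\omega_{Y/A}$ on a neighborhood of $y$. By (D3) it is the required extension.
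\end{proof}

In the situation of Lemma~\ref{lemma:fundamental-class} we define the \emph{integral} over $Y$ as the composition
$$
\int_Y\colon H^{d,d}(Y/A)\xrightarrow{\ c_Y\ }H^d(Y,\omega_{Y/A})\longrightarrow A.
$$
For a smooth variety over a field this agrees with the previous notation. If $K$ is the fraction field of $A$, then (D2) and the uniqueness of $c_Y$ give
\begin{equation}\label{eq:integral}
\int_{Y_K}a|_{Y_K}=\int_Y a\ \in A\qquad\text{for all } a\in H^{d,d}(Y/A).
\end{equation}

\begin{lemma}\label{lemma:cycle-class}
Let $X$ be a smooth proper variety of dimension $n$ over a field $K$. Let $Z\subset X$ be an integral closed subscheme of dimension $d=n-r$, and let $\nu\colon Z'\to X$ be the map from its normalization.
\begin{itemize}
\item[(i)] If $Z$ is not geometrically reduced, then $\cl(Z)=0$.
\item[(ii)] If $Z$ is geometrically reduced, then $\cl(Z)$ lies in $H^{r,r}(X)$, and
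$$
\int_X a\cup\cl(Z)=\pm\int_{Z'}\nu^*a\qquad\text{for all }a\in H^{d,d}(X).
$$
\end{itemize}
\end{lemma}

\begin{proof}
In case (i) the field $K$ has characteristic $p>0$. All components of $Z_{\bar K}$ have the same multiplicity, which is a power of $p$ greater than $1$, see~\cite[\S4.7]{EGA}. So the cycle $[Z_{\bar K}]$ is divisible by $p$, and its class vanishes.

In case (ii), the dualizing complex of $Z'$ over $K$ is $\nu^!\Omega^n_X[n]$. Thus we have morphisms
$$
\Omega^d_X\longrightarrow\nu_*\Omega^d_{Z'}\xrightarrow{\ c_{Z'}\ }\nu_*\omega_{Z'/K}\longrightarrow R\nu_*\nu^!\Omega_X^n[r]\longrightarrow\Omega^n_X[r]
$$
in the derived category, the last one being the trace of $\nu$. The sheaf $\nu_*\omega_{Z'/K}$ is supported on $Z$, so its morphism to $\Omega^n_X[r]$ factors canonically through the local cohomology complex of $\Omega^n_X[r]$ along $Z$. Using the identification $\mathcal Hom(\Omega^d_X,\Omega^n_X)=\Omega^r_X$, we obtain a class
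$$
\gamma\in H^r_Z(X,\Omega^r_X).
$$
Transitivity of traces for $Z'\to X\to\Spec K$ yields
$$
\int_X a\cup\gamma=\pm\int_{Z'}\nu^*a.
$$

Let $T\subset Z$ be the locus where $Z$ is not smooth over $K$. It has codimension greater than $r$ in $X$. Outside $T$ the map $\nu$ is the embedding of a smooth subscheme, and $c_{Z'}$ is the isomorphism of (D2). Hence the restriction of $\gamma$ to $X\setminus T$ is, up to sign, the Gysin image of $1$. This remains true after extending scalars to $\bar K$. A class in $H^r_{Z_{\bar K}}(X_{\bar K},\Omega^r)$ is determined by its restriction to the complement of $T_{\bar K}$. Therefore $\pm\gamma$ is the sum of the classes of the components of $Z_{\bar K}$, which proves~(ii).
\end{proof}

It follows from Lemma~\ref{lemma:cycle-class}, formula~\eqref{eq:correspondence}, and Theorem~\ref{theorem:duality} that a cycle on $X\times Y$ defined over $K$ induces a $K$-linear map $H_{\Hdg}(X)\to H_{\Hdg}(Y)$.

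\section{Lattices}\label{section:lattices}

Throughout this section $R$ is an excellent discrete valuation ring, and $K$ is its fraction field. Our goal is Theorem~\ref{theorem:lattice}.

\begin{definition}
A \emph{model} of a smooth proper variety $X$ over $K$ is a proper flat $R$-scheme $\XX$ together with an isomorphism $\XX_K\cong X$. We denote by $\Lambda(\XX)$ the image of $H(\XX/R)$ in $H(X)$, and put
$$
\Lambda_R(X)=\bigcup_{\XX}\Lambda(\XX),
$$
where $\XX$ runs over all models of $X$.
\end{definition}

Models exist by Nagata's compactification theorem. They are integral, being flat with integral generic fiber. Since $R$ is excellent and $X$ is normal, the normalization of a model is again a model. Each $\Lambda(\XX)$ is a graded subring of $H(X)$ and a lattice in it.

The next proposition is the key step of the paper.

\begin{proposition}\label{proposition:integrality}
Let $\XX$ be a model of a smooth proper variety $X$, and let $a\in\Lambda(\XX)$.
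\begin{itemize}
\item[(i)] If $H=H_{\Hdg}$, then $\int_X a\cup\cl(z)\in R$ for every cycle $z$ on $X$.
\item[(ii)] For both cohomology theories one has $\int_X a\in R$.
\end{itemize}
\end{proposition}

\begin{proof}
To prove (i), we may assume that $z$ is an integral subscheme $Z$ of dimension $d$, and that $a$ is the restriction of a class $\tilde a\in H^{d,d}(\XX/R)$. By Lemma~\ref{lemma:cycle-class}(i) we may also assume that $Z$ is geometrically reduced. Let $\ZZZ$ be the normalization of the closure of $Z$ in $\XX$, and let $\mu\colon\ZZZ\to\XX$ be the natural map. As $R$ is excellent, $\mu$ is finite. So $\ZZZ$ is a normal integral scheme, proper and flat over $R$, whose generic fiber is the normalization of $Z$. By Lemma~\ref{lemma:cycle-class}(ii) and~\eqref{eq:integral},
$$
\int_X a\cup\cl(Z)=\pm\int_{\ZZZ}\mu^*\tilde a\in R.
$$

For Hodge cohomology, (ii) is the case $z=[X]$ of (i). For de Rham cohomology, put $n=\dim X$. We may assume that $a$ comes from $H^{2n}_{\dR}(\XX/R)$. Let $\Omega^{\le s}$ be the quotient of the complex $\Omega^\bullet_{\XX/R}$ by its terms of degree greater than $s$. The map $\Omega^\bullet_{\XX/R}\to\Omega^{\le n}$ is an isomorphism on $X$, so $a$ comes from $\mathbb{H}^{2n}(\XX,\Omega^{\le n})$. The fibers of $\XX$ over $R$ have dimension $n$, and therefore coherent sheaves on $\XX$ have no cohomology in degrees greater than $n$. It follows that $\mathbb{H}^{2n}(\XX,\Omega^{\le n-1})=0$, and so the map
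$$
H^{n,n}(\XX/R)\longrightarrow\mathbb{H}^{2n}(\XX,\Omega^{\le n})
$$
is surjective. This reduces the assertion to the case of Hodge cohomology.
\end{proof}

For a lattice $\Lambda\subset H(X)$, let $\Lambda^\vee$ be the set of all $a\in H(X)$ such that $\int_X a\cup b\in R$ for every $b\in\Lambda$. By Theorem~\ref{theorem:duality} this is a lattice as well.

\begin{corollary}\label{corollary:morphisms}
For both cohomology theories the following assertions hold.
\begin{itemize}
\item[(i)] If $f\colon X\to Y$ is a morphism of smooth proper varieties over $K$, then $f^*\Lambda_R(Y)\subset\Lambda_R(X)$.
\item[(ii)] The set $\Lambda_R(X)$ is a subring of $H(X)$ and a lattice in it.
\item[(iii)] For $f$ as in \textup{(i)}, $a\in\Lambda_R(Y)$, and $b\in\Lambda_R(X)$, one has $\int_X f^*a\cup b\in R$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\XX$ and $\YY$ be models of $X$ and $Y$. The closure $\XX'$ of the graph of $f$ in $\XX\times_R\YY$ is a model of $X$ that maps to both $\XX$ and $\YY$. Hence $\Lambda(\XX')$ contains $\Lambda(\XX)$ and $f^*\Lambda(\YY)$. This proves (i).

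Taking $f$ to be the identity, we see that the union defining $\Lambda_R(X)$ is directed. So $\Lambda_R(X)$ is an $R$-subalgebra of $H(X)$. Together with (i) and Proposition~\ref{proposition:integrality}(ii) this gives (iii). In particular, for any model $\XX$ we have
$$
\Lambda(\XX)\subset\Lambda_R(X)\subset\Lambda(\XX)^\vee,
$$
so that $\Lambda_R(X)$ is a lattice.
\end{proof}

To handle correspondences, we enlarge this lattice.

\begin{proof}[Proof of Theorem~\ref{theorem:lattice}]
We work with $H=H_{\Hdg}$. Let $M_R(X)$ be the $R$-submodule of $H(X)$ generated by all the sets $w_*\Lambda_R(V)$, where $V$ is a smooth proper variety over $K$, and $w$ is a cycle on $V\times X$. It is bigraded. It contains $\Lambda_R(X)$, because the diagonal acts as the identity.

Fix a model $\XX$ of $X$. Let $\mathcal V$ be a model of $V$, and take $a\in\Lambda(\mathcal V)$ and $b\in\Lambda(\XX)$. Then $\mathcal V\times_R\XX$ is a model of $V\times X$, and
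$$
\pr_V^*a\cup\pr_X^*b\in\Lambda(\mathcal V\times_R\XX).
$$
By~\eqref{eq:correspondence} and Proposition~\ref{proposition:integrality}(i) we get $\int_X w_*(a)\cup b\in R$. Thus
\begin{equation}\label{eq:sandwich}
\Lambda(\XX)\subset M_R(X)\subset\Lambda(\XX)^\vee,
\end{equation}
and $M_R(X)$ is a lattice.

Assertion (i) holds because $z_*\circ w_*=(z\circ w)_*$, and $z\circ w$ is represented by a cycle defined over $K$. Assertion (ii) follows by applying (i) to the graphs of a birational map and of its inverse, see Remark~\ref{remark:Bir-action}.

Suppose that $\XX$ is smooth over $R$ of relative dimension $n$. Grothendieck duality gives
$$
R\Gamma(\XX,\Omega^{n-i}_{\XX/R})[n]\cong R\Hom_R\big(R\Gamma(\XX,\Omega^i_{\XX/R}),R\big).
$$
Since $R$ is a principal ideal domain, the induced map
$$
H^{n-i,n-j}(\XX/R)\longrightarrow\Hom_R\big(H^{i,j}(\XX/R),R\big)
$$
is surjective. Hence $\Lambda(\XX)=\Lambda(\XX)^\vee$, and (iii) follows from~\eqref{eq:sandwich}.
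\end{proof}

\section{Finitely generated fields}\label{section:global}

We now combine the estimates of Section~\ref{section:lattices} at all prime divisors of the base. Let $K$ be a finitely generated field of characteristic $p>0$. We keep the notation $B$, $R_v$, and $\pi_v$ from Section~\ref{section:preliminaries}. The rings $R_v$ are essentially of finite type over $\FF_p$, and hence excellent.

\begin{lemma}\label{lemma:spreading}
Let $X$ be a smooth proper variety over $K$, and let $a\in H(X)$. Then there is an effective divisor $\sum n_v v$ on $B$ such that $\pi_v^{n_v}a\in\Lambda_{R_v}(X)$ for every $v$.
\end{lemma}

\begin{proof}
There are a dense affine open subset $\Spec A\subset B$ and a proper flat $A$-scheme $\XX$ with generic fiber $X$. We have $H(\XX/A)\otimes_AK=H(X)$, so after shrinking $\Spec A$ the class $a$ comes from $H(\XX/A)$. If $v$ meets $\Spec A$, then $\XX\otimes_AR_v$ is a model of $X$ over $R_v$, and we can take $n_v=0$. For each of the finitely many remaining $v$ a suitable $n_v$ exists, because $\Lambda_{R_v}(X)$ is a lattice.
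\end{proof}

\begin{proposition}\label{proposition:bounded}
Let $X$ and $Y$ be smooth proper varieties over $K$.
\begin{itemize}
\item[(i)] Fix $a\in H_{\Hdg}(X)$. Then the elements $\int_{X_{\bar K}}a\cup\cl(z)$, where $z$ runs over all cycles on $X_{\bar K}$, form a bounded subset of $\bar K$.

\item[(ii)] Let $H$ be either cohomology theory, and fix $a\in H(Y)$ and $b\in H(X)$. Then the elements $\int_{X_{\bar K}}f^*a\cup b$, where $f$ runs over all $\bar K$-morphisms $X_{\bar K}\to Y_{\bar K}$, form a bounded subset of $\bar K$.
\end{itemize}
\end{proposition}

\begin{proof}
For (i), choose $D=\sum n_v v$ for the class $a$ by Lemma~\ref{lemma:spreading}. A cycle $z$ on $X_{\bar K}$ comes from $X_L$ for some finite extension $L$ of $K$, and then
$$
x=\int_{X_L}a\cup\cl(z)\in L.
$$
Fix $v$. The integral closure of $R_v$ in $L$ is a Dedekind domain, finite over $R_v$. Let $R'$ be its localization at a maximal ideal; this is an excellent discrete valuation ring. The base change to $R'$ of a model of $X$ over $R_v$ is a model of $X_L$, so
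$$
\Lambda_{R_v}(X)\subset\Lambda_{R'}(X_L).
$$
By Proposition~\ref{proposition:integrality}(i) we have $\pi_v^{n_v}x\in R'$. This holds for every choice of the maximal ideal, and therefore $\pi_v^{n_v}x$ is integral over $R_v$. The divisor $D$ depends neither on $z$ nor on $L$, which proves~(i).

For (ii), take the sum of the divisors that Lemma~\ref{lemma:spreading} provides for $a$ and for $b$. The same argument applies, with Corollary~\ref{corollary:morphisms}(iii) in place of Proposition~\ref{proposition:integrality}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:cycles}]
Choose a basis $a_1,\ldots,a_s$ of $H_{\Hdg}(X)$ over $K$. By Theorem~\ref{theorem:duality}, the class of a cycle $z$ on $X_L$ is determined by the elements
$$
\int_{X_L}a_i\cup\cl(z)\in L,\qquad 1\le i\le s.
$$
These have degree at most $m$ over $K$, and they lie in bounded sets by Proposition~\ref{proposition:bounded}(i). By Lemma~\ref{lemma:Northcott} they take finitely many values.
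\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:Bir}]
Suppose first that $\Bbbk$ is finitely generated. By~\eqref{eq:correspondence}, the action of $\phi\in\Bir(X)$ is determined by the class of the cycle $\Gamma_\phi$ on $X\times X$. There are finitely many such classes by Theorem~\ref{theorem:cycles}.

Now let $\Bbbk$ be arbitrary, and let $G\subset\Bir(X)$ be finitely generated. There are a finitely generated subfield $K\subset\Bbbk$ and a smooth proper variety $X_0$ over $K$ such that $X\cong(X_0)_\Bbbk$ and the generators of $G$ lie in $\Bir(X_0)$. Then $G\subset\Bir(X_0)$. The action commutes with extension of scalars, so the first case applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:eigenvalues}]
We may assume that the base field is finitely generated. Every power of the operator $z_*$ is induced by a cycle on $X\times X$. By Theorem~\ref{theorem:cycles} there are integers $s>t>0$ with $(z_*)^s=(z_*)^t$. Thus every eigenvalue of $z_*$ is zero or a root of unity.
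\end{proof}

\begin{remark}\label{remark:morphisms}
In the same way, Proposition~\ref{proposition:bounded}(ii) and Lemma~\ref{lemma:Northcott} show that the morphisms $X\to Y$ defined over $K$ induce only finitely many maps $H(Y)\to H(X)$. Consequently, over any field of characteristic $p$, a finitely generated group of automorphisms of a smooth proper variety acts on its Hodge and de Rham cohomology through a finite group. Together with Theorem~\ref{theorem:Bir}, this answers Question~\ref{question:main}.
\end{remark}

\section{Automorphism groups}\label{section:Aut}

This section is devoted to Theorem~\ref{theorem:Aut} and Corollary~\ref{corollary:applications}. In view of Proposition~\ref{proposition:bounded}, what remains is to bound the degrees of the matrix coefficients of all automorphisms over one finitely generated field.

For a projective variety $X$ we denote by $\AAut_X$ its automorphism group scheme, which is locally of finite type. If the base field is algebraically closed, then $\Aut^0(X)$ denotes the group of points of the neutral component. In this case the N\'eron--Severi group $\NS(X)$ is finitely generated by~\cite[Th\'eor\`eme~5.1]{Kleiman}. We also need the following fact.

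\begin{theorem}[{\cite[Remark~2.6]{MZ}; see \cite[\S4]{ChenShramov} for arbitrary characteristic}]\label{theorem:polarized}
Let $X$ be a projective variety over an algebraically closed field. Then $\Aut^0(X)$ has finite index in the stabilizer in $\Aut(X)$ of any ample class in $\NS(X)$.
\end{theorem}

We first deal with the neutral component.

\begin{lemma}\label{lemma:connected}
Let $X$ be a smooth projective variety over an algebraically closed field $\Bbbk$. Then $\Aut^0(X)$ acts trivially on $H(X)$.
\end{lemma}

\begin{proof}
The neutral component of $\AAut_X$ is irreducible, so any $g\in\Aut^0(X)$ lies on an irreducible curve through the identity. Hence there are a smooth affine curve $T$ and a morphism $X\times T\to X$ whose restrictions $g_t$ to the fibers include $g$ and the identity.

Fix $a,b\in H(X)$. Pull $a$ back to $H(X\times T/\OO(T))=H(X)\otimes_\Bbbk\OO(T)$, multiply by $b$, and integrate over $X$. We obtain a function $u\in\OO(T)$ with
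$$
u(t)=\int_Xg_t^*a\cup b.
$$
Let $R\subset\Bbbk(T)$ be the local ring of a closed point of the smooth completion of $T$. The scheme $X\otimes_\Bbbk R$ is a model of $X_{\Bbbk(T)}$, so $a$ and $b$ lie in $\Lambda_R(X_{\Bbbk(T)})$. Corollary~\ref{corollary:morphisms}(iii), applied to the generic member of the family, shows that $u\in R$. Thus $u$ is regular on a complete curve, and so it is constant. By Theorem~\ref{theorem:duality} we get $g^*a=a$.
\end{proof}

The scheme $\AAut_X$ may be non-reduced, and then its components need not have points over separable extensions. The next lemma controls this.

\begin{lemma}\label{lemma:inseparable}
Let $E$ be a separably closed field of characteristic $p>0$, and let $C$ be a non-empty scheme of finite type over $E$. Let $q$ be a power of $p$ such that $h^q=0$ for every nilpotent local function $h$ on $C_{\bar E}$. Then $C$ has a point with values in the field $E^{1/q}$.
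\end{lemma}

\begin{proof}
We may assume that $C=\Spec A$. Let $A'\subset A$ be the $E$-subalgebra generated by all $q$-th powers. It is finitely generated, and $A$ is finite over it. The algebra $A'\otimes_E\bar E$ consists of the $q$-th powers of the elements of $A\otimes_E\bar E$. If $h^q$ is nilpotent, then so is $h$, and hence $h^q=0$. Therefore $\Spec A'$ is geometrically reduced. As $E$ is separably closed, $\Spec A'$ has an $E$-point. The residue field $E'$ of a point of $C$ above it satisfies $(E')^q\subset E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:Aut}]
We may assume that the base field $\Bbbk$ is algebraically closed. Write $X=(X_0)_\Bbbk$, where $X_0$ is a smooth projective variety over a finitely generated subfield $K\subset\Bbbk$. Each connected component of $\AAut_X$ contains a point defined over $\bar K\subset\Bbbk$. By Lemma~\ref{lemma:connected}, the operator $g^*$ on $H(X)$ depends only on the component containing $g$. So we may assume that $\Bbbk=\bar K$.

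After a finite extension of $K$, the group $\NS(X)$ is generated by line bundles defined over $K$. Then the group $\Aut(\bar K/K)$ acts trivially on $\NS(X)$. Let $N$ be the index of $\Aut^0(X)$ in the kernel of the action of $\Aut(X)$ on $\NS(X)$. It is finite by Theorem~\ref{theorem:polarized}.

Fix $a,b\in H(X_0)$, and for $g\in\Aut(X)$ put
$$
x(g)=\int_Xg^*a\cup b\in\bar K.
$$
We claim that the degrees of the elements $x(g)$ over $K$ are bounded.

Let $\tau\in\Aut(\bar K/K)$, and let $g^\tau$ be the conjugate of $g$ by $\tau$. Since $a$ and $b$ are defined over $K$, we have $\tau(x(g))=x(g^\tau)$. Since $\tau$ acts trivially on $\NS(X)$, the automorphisms $g$ and $g^\tau$ act on $\NS(X)$ in the same way. Hence, for fixed $g$, the automorphisms $g^\tau$ lie in at most $N$ components of $\AAut_X$. It follows that $x(g)$ has at most $N$ conjugates over $K$.

All components of $\AAut_X$ are isomorphic to the neutral one, which is of finite type. So there is a single power $q$ of $p$ such that $h^q=0$ for every nilpotent local function $h$ on $\AAut_X$. The components of $\AAut_X$ are obtained by base change from those of $(\AAut_{X_0})_{K^s}$. By Lemma~\ref{lemma:inseparable}, the component of $g$ contains an automorphism $g'$ defined over $(K^s)^{1/q}$. Therefore
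$$
x(g)^q=x(g')^q\in K^s.
$$
This element is separable over $K$ and has at most $N$ conjugates. We conclude that $x(g)$ has degree at most $Nq$ over $K$, as claimed.

The set of all $x(g)$ is bounded by Proposition~\ref{proposition:bounded}(ii), and so it is finite by Lemma~\ref{lemma:Northcott}. Letting $a$ and $b$ run over a basis of $H(X_0)$ and using Theorem~\ref{theorem:duality}, we see that there are only finitely many operators $g^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:applications}]
Put $n=\dim X$. If $\Omega^n_X$ is trivial, contraction gives an $\Aut(X)$-equivariant isomorphism
$$
H^1(X,T_X)\otimes H^0(X,\Omega^n_X)\cong H^1(X,\Omega^{n-1}_X).
$$
So (i) follows from Theorem~\ref{theorem:Aut}.

Let $G\subset\Aut(X)$ be finitely generated, and let $G_0$ be the kernel of its action on $H_{\dR}(X)$. By Theorem~\ref{theorem:Aut} the subgroup $G_0$ has finite index in $G$, and hence it is finitely generated. The complex $R\Gamma_{\cris}(X/W_m)$ is the derived reduction of $R\Gamma_{\cris}(X/W)$ modulo $p^m$, and for $m=1$ it computes de Rham cohomology, see~\cite[\S7]{BO}. This gives equivariant exact sequences
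$$
H^i_{\dR}(X)\longrightarrow H^i_{\cris}(X/W_m)\longrightarrow H^i_{\cris}(X/W_{m-1}).
$$
By induction on $m$, the module $H^i_{\cris}(X/W_m)$ has a finite invariant filtration whose graded pieces are killed by $p$ and carry the trivial action of $G_0$. The image of $G_0$ in the automorphism group of this module is therefore nilpotent of finite exponent. Being finitely generated, it is finite.

Finally, $H^i_{\cris}(X/W)$ is a finitely generated $W$-module. For large $m$ its torsion submodule embeds into $H^i_{\cris}(X/W)/p^m$, and hence into $H^i_{\cris}(X/W_m)$. This completes the proof of~(ii).
\end{proof}

\section{Conclusion}\label{section:conclusion}

We end with two examples showing that the hypotheses matter, and with the questions that our method leaves open.

\medskip
\textbf{Singular varieties and other bundles.}
Theorem~\ref{theorem:Aut} needs both the smoothness of $X$ and the fact that the bundles involved are exterior powers of $\Omega^1_X$.

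\begin{example}
Let $X$ be a cuspidal plane cubic over an infinite field $\Bbbk$, and let $t$ be a coordinate on its normalization centered at the preimage of the cusp. Then $H^1(X,\OO_X)\cong\Bbbk[t]/\Bbbk[t^2,t^3]$. The group $\Bbbk^*$, acting by rescaling $t$, acts faithfully on this space.
\end{example}

\begin{example}
The space $H^1\big(\PP^1,(\Omega^1_{\PP^1})^{\otimes2}\big)$ is dual to the Lie algebra of $\PGL_2$. Over an infinite field, $\Aut(\PP^1)$ acts on it with infinite image.
\end{example}

\medskip
\textbf{Birational automorphisms.}
Over an algebraically closed field, Theorem~\ref{theorem:Bir} shows that the image of $\Bir(X)$ is locally finite. We have not proved that it is finite.

\begin{question}
Let $X$ be a smooth projective variety over an algebraically closed field of positive characteristic. Does the whole group $\Bir(X)$ act on $\bigoplus_jH^j(X,\OO_X)$ through a finite group?
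\end{question}

By Proposition~\ref{proposition:bounded} and Lemma~\ref{lemma:Northcott}, this is equivalent to bounding the degrees of the matrix coefficients over a finitely generated field of definition of $X$. For automorphisms, the bound came from the action on the N\'eron--Severi group.

\medskip
\textbf{Non-projective varieties.}
Projectivity enters the proof of Theorem~\ref{theorem:Aut} through Theorem~\ref{theorem:polarized}. For smooth proper varieties we only have the weaker statement of Remark~\ref{remark:morphisms}.

\begin{question}
Does Theorem~\ref{theorem:Aut} hold for all smooth proper varieties?
\end{question}

\begin{thebibliography}{99}

\bibitem{BO}
P.\,Berthelot, A.\,Ogus.
\emph{Notes on crystalline cohomology}.
Princeton University Press, 1978.

\bibitem{CR}
A.\,Chatzistamatiou, K.\,R\"ulling.
\emph{Higher direct images of the structure sheaf in positive characteristic}.
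Algebra Number Theory \textbf{5} (2011), no.~6, 693--775.

\bibitem{ChenShramov}
Y.\,Chen, C.\,Shramov.
\emph{Automorphisms of surfaces over fields of positive characteristic}.
Geom. Topol. \textbf{28} (2024), no.~6, 2747--2791.

\bibitem{Conrad}
B.\,Conrad.
\emph{Grothendieck duality and base change}.
Lecture Notes in Math. \textbf{1750}, Springer, 2000.

\bibitem{ElZein}
F.\,El Zein.
\emph{Complexe dualisant et applications \`a la classe fondamentale d'un cycle}.
Bull. Soc. Math. France M\'em. \textbf{58} (1978).

\bibitem{EGA}
A.\,Grothendieck.
\emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie}.
Publ. Math. IH\'ES \textbf{24} (1965).

\bibitem{RD}
R.\,Hartshorne.
\emph{Residues and duality}.
Lecture Notes in Math. \textbf{20}, Springer, 1966.

\bibitem{Illusie}
L.\,Illusie.
\emph{Complexe de de Rham--Witt et cohomologie cristalline}.
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), no.~4, 501--661.

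\bibitem{KatzMessing}
N.\,Katz, W.\,Messing.
\emph{Some consequences of the Riemann hypothesis for varieties over finite fields}.
Invent. Math. \textbf{23} (1974), 73--77.

\bibitem{Kleiman}
S.\,Kleiman.
\emph{Les th\'eor\`emes de finitude pour le foncteur de Picard}.
SGA~6, Expos\'e~XIII, Lecture Notes in Math. \textbf{225}, Springer, 1971.

\bibitem{KunzWaldi}
E.\,Kunz, R.\,Waldi.
\emph{Regular differential forms}.
Contemp. Math. \textbf{79}, Amer. Math. Soc., 1988.

\bibitem{Lesieutre}
J.\,Lesieutre.
\emph{A projective variety with discrete, non-finitely generated automorphism group}.
Invent. Math. \textbf{212} (2018), 189--211.

\bibitem{MZ}
Sh.\,Meng, D.-Q.\,Zhang.
\emph{Jordan property for non-linear algebraic groups and projective varieties}.
Amer. J. Math. \textbf{140} (2018), no.~4, 1133--1145.

\bibitem{MRS}
A.\,Merici, K.\,R\"ulling, S.\,Saito.
\emph{Birational and $\mathbb{A}^1$-homotopy lattices in the cohomology of the structure sheaf over non-archimedean fields}.
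Preprint.

\bibitem{Nygaard}
N.\,Nygaard.
\emph{Higher de Rham--Witt complexes of supersingular $K3$ surfaces}.
Compositio Math. \textbf{42} (1980), no.~2, 245--271.

\bibitem{Oguiso}
K.\,Oguiso.
\emph{A surface in odd characteristic with discrete and non-finitely generated automorphism group}.
Adv. Math. \textbf{375} (2020), 107397.

\bibitem{Stacks}
The Stacks Project Authors.
\emph{The Stacks Project}.
\url{https://stacks.math.columbia.edu}.

\bibitem{Ueno}
K.\,Ueno.
\emph{Classification theory of algebraic varieties and compact complex spaces}.
Lecture Notes in Math. \textbf{439}, Springer, 1975.

\end{thebibliography}

\end{document}
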